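\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the Multiplicative 1-2-3 Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bensmail, Hocquard, Lajou and Sopena proved that the edges of any connected graph on at least three vertices can be labelled with $1,2,3$ so that adjacent vertices receive different products of incident labels. We give a short proof of this theorem. The only result it relies on is Hall's marriage theorem.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{$3$-labelling} of a graph $G$ is a map $\ell\colon E(G)\to\{1,2,3\}$, and the \emph{product} of a vertex is the product of the labels of its incident edges. Two adjacent vertices with equal products are \emph{in conflict}, and $\ell$ is \emph{p-proper} if it has no conflict. The two ends of an isolated edge are always in conflict, so one considers \emph{nice} graphs, those in which no component is $K_2$.

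The 1-2-3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT04} says that every nice graph has a $3$-labelling in which adjacent vertices have different \emph{sums}. Addario-Berry, Aldred, Dalal and Reed~\cite{AADR05} asked the same question for multisets of labels, and Skowronek-Kazi\'ow~\cite{SK12} for products. All three questions now have positive answers. Vu\v{c}kovi\'c~\cite{Vuc18} settled the multiset version, and Keusch~\cite{Keu24} the sum version. The product version was proved for $3$-colourable graphs in~\cite{SK12}, for $4$-colourable graphs in~\cite{BHLS22}, and in general by Bensmail, Hocquard, Lajou and Sopena~\cite{BHLS23}.

\begin{theorem}[\cite{BHLS23}]\label{thm:main}
Every nice graph has a p-proper $3$-labelling.
\end{theorem}

The proof in~\cite{BHLS23} partitions the vertices into independent sets and first removes all conflicts except those between the first two parts. Most of the work lies in the remaining conflicts. They require swaps of isolated edges, a reserved family of products, a long case analysis, and the Combinatorial Nullstellensatz~\cite{Alo99}.

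A second route has opened very recently. Wu and Yang~\cite{WY26} proved Saxton's permanent conjecture, which implies that the sum version holds for arbitrary lists of three real weights. See also Koutsoutis and Koutsoutis~\cite{KK26}, and the account in~\cite{WY26} of related proofs by Davis and by Claude. The weights $0,\log 2,\log 3$ then give Theorem~\ref{thm:main}. The list theorem is much stronger than Theorem~\ref{thm:main}, but its proof in~\cite{WY26} rests on a substantial study of logarithmic differential forms and a twisted de Rham differential.

We give a direct proof of Theorem~\ref{thm:main} that needs none of these devices. Several of its ingredients come from earlier work. The three-step plan, in which each vertex labels edges towards earlier parts alternately with $2$ and $3$, is that of~\cite{BHLS23}, which builds on~\cite{Vuc18}. Lemma~\ref{lem:parity} is a standard parity argument, also used in~\cite{BHLS23}. The independent set $V_0$ of Lemma~\ref{lem:partition} is taken from Keusch~\cite{Keu24}. The matching property in that lemma was used by Deng and Qiu~\cite{DQ25}, and Deng~\cite{Den26} applies it to successive maximum independent sets, as we do.

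The simplification comes from combining these ingredients in a new way. The matchings let us separate the parts by \emph{inequalities}, where~\cite{BHLS23} uses parities. Inequalities survive when further edges of the right label are added. Each remaining defect can then be repaired by relabelling a single edge, which a spanning tree keeps available.

\section{Proof of Theorem~\ref{thm:main}}

Components can be labelled separately, so let $G$ be connected with at least three vertices. Given a $3$-labelling, write $d_i(v)$ for the number of edges labelled $i$ at the vertex $v$. The product of $v$ is $2^{d_2(v)}3^{d_3(v)}$. Hence adjacent vertices are in conflict exactly when they agree in both $d_2$ and $d_3$.

We begin with the parity argument, which quickly settles the known bipartite case.

\begin{lemma}\label{lem:parity}
Consider a $3$-labelling of $G$ and a connected bipartite subgraph $H$ whose edges are all labelled~$1$. Let $x\in V(H)$, and let $c$ be the current value of $d_3(x)$. Then some edges of $H$ can be relabelled~$3$ so that every $v\in V(H)\setminus\{x\}$ satisfies
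\begin{equation}\label{eq:parity}
d_3(v)\equiv c+\dist_H(x,v)\pmod 2 .
\end{equation}
Two adjacent vertices of $H$ that both satisfy~\eqref{eq:parity} are not in conflict.
\end{lemma}

\begin{proof}
For each $v\neq x$ violating~\eqref{eq:parity}, choose a path from $v$ to $x$ in $H$. Relabel with $3$ the edges that lie on an odd number of these paths. Among the vertices other than $x$, this changes the parity of $d_3$ exactly at those that violated~\eqref{eq:parity}. The last assertion holds because, $H$ being bipartite, the distances from $x$ to two adjacent vertices have different parities.
\end{proof}

\begin{lemma}\label{lem:bipartite}
If $G$ is bipartite, then it has a p-proper $3$-labelling.
\end{lemma}

\begin{proof}
Choose a vertex $r$ of degree at least $2$. Label its edges $2$, and all other edges $1$. Apply Lemma~\ref{lem:parity} to each component of $G-r$, with a neighbour of $r$ as $x$. Now $d_2(r)\geq 2$, while $d_2=1$ on the independent set $N(r)$, and $d_2=0$ elsewhere. So a conflict could only involve two vertices outside $N(r)\cup\{r\}$, and these satisfy~\eqref{eq:parity}.
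\end{proof}

From now on, $G$ is not bipartite. In Step~1 we partition $V(G)$ into independent sets and find a spanning tree. In Step~2 we remove all conflicts between vertices with $d_2>0$. The vertices with $d_2=0$ then induce a bipartite graph, and Lemma~\ref{lem:parity} takes care of all but one vertex in each of its components. In Step~3 we repair that vertex through an edge leaving its component.

\subsection*{Step 1: Partitioning the vertices}

\begin{lemma}\label{lem:partition}
There is a partition $(V_0,V_1,\dots,V_m)$ of $V(G)$ into non-empty independent sets such that:
\begin{enumerate}
\item[$(\mathcal P_1)$] $G$ has a spanning tree $T$ in which every edge has exactly one end in $V_0$;
\item[$(\mathcal P_2)$] for all $1\leq j<i\leq m$, some matching between $V_i$ and $V_j$ covers $V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the vertices so that each one but the first has an earlier neighbour. Following this order, put a vertex in $V_0$ if and only if none of its earlier neighbours is in $V_0$. Then $V_0$ is independent, and every vertex but the first has an earlier neighbour on the other side of the cut $(V_0,V(G)\setminus V_0)$. Joining it to one such neighbour gives $T$.

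For $j=1,2,\dots$, as long as vertices remain, let $V_j$ be an independent set of maximum size in $G_j=G-(V_0\cup\dots\cup V_{j-1})$. Hall's theorem~\cite{Hal35} says that the matching in $(\mathcal P_2)$ exists unless some $S\subseteq V_i$ has fewer than $|S|$ neighbours in $V_j$. In that case $(V_j\setminus N(S))\cup S$ would be an independent set of $G_j$ larger than $V_j$.
\end{proof}

Fix this partition and the tree $T$. Since $G$ is not bipartite, $m\geq 2$.

\subsection*{Step 2: Separating the parts by inequalities}

\begin{lemma}\label{lem:label}
There are a $3$-labelling of $G$, a partition $(A,B,C)$ of $V(G)$ with $A=V_2\cup V_4\cup\cdots$ and $V_0\subseteq C\subseteq V_0\cup V_1$, and a vertex $r\in B$, such that:
\begin{enumerate}
\item for every $k\geq 0$,
\begin{equation}\label{eq:star}
\begin{aligned}
d_2(v)&=k\leq d_3(v) &&\text{if } v\in A\cap V_{2k},\\
d_3(v)&=k< d_2(v) &&\text{if } v\in B\cap V_{2k+1};
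\end{aligned}
\end{equation}
\item $d_2=0$ on $C$, and all edges of $G[C]$ are labelled $1$;
\item when $T$ is rooted at $r$, the edge from each vertex of $V_0$ to its parent is labelled~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with all edges labelled $1$. We apply three rules, the first two of which are made possible by $(\mathcal P_2)$.
\begin{enumerate}
\item[(R1)] For each odd $i$ with $3\leq i\leq m$, take a matching between $V_i$ and $V_{i-1}$ that covers $V_i$. Label with $2$ all edges of the union $M$ of these matchings.
\item[(R2)] For all $1\leq j<i\leq m$, each vertex $v\in V_i$ selects one edge from $v$ to $V_j$, except that it skips $j=i-1$ if it is covered by $M$. The selected edge is labelled $2$ if $j$ is odd, and $3$ if $j$ is even.
\end{enumerate}
Some vertex $r\in V_1$ now has $d_2(r)>0$. Indeed, if $m\geq3$ then the vertices of $V_3$ select edges to $V_1$, and if $m=2$ then $M$ is empty and the vertices of $V_2$ do so. Root $T$ at $r$.
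\begin{enumerate}
\item[(R3)] For each $v\in V_2\cup\dots\cup V_m$, label with $3$ the edge from $v$ to its parent, which lies in $V_0$ by $(\mathcal P_1)$.
\end{enumerate}
No edge is relabelled twice. Let $C$ consist of $V_0$ and the vertices of $V_1$ with $d_2=0$, and let $B=V(G)\setminus(A\cup C)$, so that $r\in B$. The only relabelled edges meeting $V_0$ are those of (R3). They are labelled $3$, and each joins a vertex of $V_0$ to one of its children in $A\cup B$. This gives Items~2 and~3. It remains to check~\eqref{eq:star}.
\begin{itemize}
\item Let $v\in V_{2k}$ with $k\geq1$. It selects $k$ edges labelled $2$ and $k-1$ edges labelled $3$, except that its edge in $M$, if it has one, replaces one of the former. The edge to its parent is labelled $3$, and so are all edges to $v$ selected by other vertices. Thus $d_2(v)=k\leq d_3(v)$.
\item Let $v\in V_{2k+1}$ with $k\geq1$. It is covered by $M$, so it selects $k$ edges labelled $2$ and $k-1$ edges labelled $3$. Its edge in $M$ is labelled $2$, and the edge to its parent is labelled $3$. All edges to $v$ selected by other vertices are labelled $2$. Thus $d_3(v)=k<d_2(v)$.
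\item Let $v\in B\cap V_1$. Then $d_3(v)=0$ by the rules, and $d_2(v)>0$ as $v\notin C$.\qedhere
\end{itemize}
\end{proof}

Under any labelling satisfying~\eqref{eq:star}, the vertices of $A\cup B$ have $d_2>0$, and \emph{no two of them are in conflict}. Indeed, comparing $d_2(v)$ with $d_3(v)$ tells whether $v$ is in $A$ or in $B$, and the smaller of the two numbers then determines the independent set $V_i$ containing $v$.

\subsection*{Step 3: Removing the conflicts in $C$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from the labelling of Lemma~\ref{lem:label}. In each component $H$ of the bipartite graph $G[C]$, choose a vertex $x_H$ closest to $r$ in $T$. Since $r\notin C$, this vertex has a parent, and by the choice of $x_H$ the parent lies outside $C$. In particular the parent is not in $V_0$, so $x_H\in V_0$ by $(\mathcal P_1)$. By Item~3 of Lemma~\ref{lem:label}, the edge from $x_H$ to its parent is labelled $1$.

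Apply Lemma~\ref{lem:parity} to every $H$, with $x=x_H$. Call $x_H$ \emph{faulty} if it does not satisfy~\eqref{eq:parity} itself, that is, if $d_3(x_H)$ differs in parity from its value at the end of Step~2. A faulty vertex is therefore incident to an edge of $G[C]$ labelled $3$.

Every edge between $C$ and $A$ is labelled $1$ or $3$, as $d_2=0$ on $C$. To \emph{switch} such an edge is to change its label from $1$ to $3$ or from $3$ to $1$. As long as some faulty vertex $x$ has a neighbour $a\in A$ such that switching $xa$ preserves $d_2(a)\leq d_3(a)$, switch $xa$. This preserves~\eqref{eq:star}, makes $x$ satisfy~\eqref{eq:parity}, and affects no other vertex of $C$. So the process stops. Let $U\subseteq V_0$ be the set of vertices that are still faulty. No edge at a vertex of $U$ has been switched. Since no further switch is possible,
\begin{equation}\label{eq:stuck}
\ell(xa)=3\quad\text{and}\quad d_2(a)=d_3(a)\qquad\text{whenever } x\in U \text{ and } a\in A\cap N(x).
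\end{equation}
The edge from $x\in U$ to its parent is still labelled $1$, so by~\eqref{eq:stuck} this parent lies in $B$. For every $x\in U$, relabel that edge with $2$. This preserves~\eqref{eq:star} and~\eqref{eq:stuck}, and gives $d_2(x)=1\leq d_3(x)$.

We claim that the labelling is now p-proper. The vertices with $d_2=0$ are those of $C\setminus U$. Two adjacent ones lie in the same component of $G[C]$ and both satisfy~\eqref{eq:parity}, so they are not in conflict. Any conflict thus lies within $A\cup B\cup U$. There is none within $A\cup B$, and $U$ is independent. There is none between $U$ and $B$, since $d_2\leq d_3$ on $U$ and $d_2>d_3$ on $B$. Finally, if $x\in U$ were in conflict with $a\in A$, then~\eqref{eq:stuck} would give
\[
d_3(x)=d_3(a)=d_2(a)=d_2(x)=1 .
\]
But $x$ has two edges labelled $3$, namely $xa$ and an edge of $G[C]$. This contradiction completes the proof.
\end{proof}

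\section{Conclusion}

We close with two remarks on the proof.

\begin{itemize}
\item It can be carried out in polynomial time, because maximum independent sets can be avoided. Rule (R2) only needs each $V_j$ with $j\geq1$ to be an inclusion-wise maximal independent set of $G_j$, and Rule (R1) only needs a matching of $V_{2k+1}$ into $V_{2k}$. So choose $V_1$ greedily, and then choose each pair $V_{2k},V_{2k+1}$ greedily in turn. If the required matching does not exist, a set violating Hall's condition gives a larger independent set of $G_{2k}$, as in Lemma~\ref{lem:partition}. Extend it to a maximal one, take this as $V_{2k}$, and choose $V_{2k+1}$ again. This happens at most $|V(G)|$ times for each $k$.

\item Different products come from different multisets, so the argument also reproves Vu\v{c}kovi\'c's theorem~\cite{Vuc18}. On the other hand, it depends on recovering $d_2(v)$ and $d_3(v)$ separately from the product of $v$. It therefore gives neither the sum version nor the list version of the 1-2-3 Conjecture.
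\end{itemize}

\begin{thebibliography}{99}

\bibitem{AADR05} L. Addario-Berry, R.E.L. Aldred, K. Dalal, B.A. Reed. Vertex colouring edge partitions. \emph{Journal of Combinatorial Theory, Series B}, 94(2):237--244, 2005.

\bibitem{Alo99} N. Alon. Combinatorial Nullstellensatz. \emph{Combinatorics, Probability and Computing}, 8:7--29, 1999.

\bibitem{BHLS22} J. Bensmail, H. Hocquard, D. Lajou, \'E. Sopena. Further evidence towards the Multiplicative 1-2-3 Conjecture. \emph{Discrete Applied Mathematics}, 307:135--144, 2022.

\bibitem{BHLS23} J. Bensmail, H. Hocquard, D. Lajou, \'E. Sopena. A proof of the Multiplicative 1-2-3 Conjecture. \emph{Combinatorica}, 43:37--55, 2023. arXiv:2108.10554.

\bibitem{Den26} K. Deng. Regular graphs are universally 3-edge-weightable. arXiv:2602.06659, 2026.

\bibitem{DQ25} K. Deng, H. Qiu. The 1-2 conjecture holds for regular graphs. \emph{Journal of Combinatorial Theory, Series B}, 174:207--213, 2025.

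\bibitem{Hal35} P. Hall. On representatives of subsets. \emph{Journal of the London Mathematical Society}, 10:26--30, 1935.

\bibitem{KLT04} M. Karo\'nski, T. {\L}uczak, A. Thomason. Edge weights and vertex colours. \emph{Journal of Combinatorial Theory, Series B}, 91:151--157, 2004.

\bibitem{Keu24} R. Keusch. A solution to the 1-2-3 Conjecture. \emph{Journal of Combinatorial Theory, Series B}, 166:183--202, 2024.

\bibitem{KK26} A. Koutsoutis, J. Koutsoutis. Weak and strong edge weightings of hypergraphs and the list 1-2-3 conjecture via Saxton's permanent conjecture. arXiv:2612.32632, 2026.

\bibitem{SK12} J. Skowronek-Kazi\'ow. Multiplicative vertex-colouring weightings of graphs. \emph{Information Processing Letters}, 112(5):191--194, 2012.

\bibitem{Vuc18} B. Vu\v{c}kovi\'c. Multi-set neighbor distinguishing $3$-edge coloring. \emph{Discrete Mathematics}, 341:820--824, 2018.

\bibitem{WY26} H. Wu, N. Yang. Proof of the weighted permanent conjecture. arXiv:2612.29378, 2026.

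\end{thebibliography}
\end{document}
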